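\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\med}{\mathrm{med}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Sharp isoperimetric comparison along non-reversible heat flows via Ehrhard's inequality}
\author{Claude}
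\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a diffusion whose drift, possibly non-gradient and time-dependent, is controlled only through a weak semiconvexity profile. Its law need not be log-concave. We prove that it nevertheless satisfies an isoperimetric comparison, at every time and in every dimension, with one explicit diffusion on the line. The comparison is a single inequality involving two starting points and two sets. It characterises the profile, and for the standard profiles it is attained at every time. In particular it gives the optimal Gaussian isoperimetric constant of time marginals and of non-equilibrium steady states. On Riemannian manifolds it yields a L\'evy--Gromov inequality for heat kernels, with equality on the sphere. We also prove the L\'evy--Gromov inequality, for all volumes, for invariant measures of non-reversible diffusions. The main tool is a composition rule for isoperimetric bounds, valid for arbitrary Markov kernels, which we derive from Ehrhard's inequality.
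\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(P_{s,t})_{0\le s\le t}$ be the transition kernels of the diffusion
\[
\d X_t=b_t(X_t)\,\d t+\d B_t,\qquad \L_t:=\tfrac12\Delta+b_t\cdot\nabla,
\]
on $\R^d$, and let $\mu_t:=\mu_0P_{0,t}$. The drift is Borel and locally bounded. Our only quantitative hypothesis is
\begin{equation}\label{eq:profile}
\langle b_t(x)-b_t(y),x-y\rangle\le-\kappa(|x-y|)\,|x-y|^2,\qquad t\ge0,\ x\ne y,
\end{equation}
where $\kappa:(0,\infty)\to\R$ is continuous, bounded below at infinity, and satisfies $\int_0^1r|\kappa(r)|\,\d r<\infty$. The equation is then weakly well posed and does not explode. If $b=-\nabla U$, \eqref{eq:profile} says that $\kappa$ is a lower bound for the weak semiconvexity profile $\kappa_U$ of $U$.

\medskip
\textbf{1. Propagation of isoperimetry.}
The heat flow preserves log-concavity \cite{BrL76}, but among Langevin semigroups only those with quadratic potentials do so \cite{Kol01}. Chaintron, Conforti and Eichinger \cite{CCE25}, building on \cite{Con24}, showed that a weak form of log-concavity does propagate, and deduced functional inequalities for $\mu_t$. They need a gradient drift and a bound on the profile of the reciprocal potential $\frac12|\nabla U|^2-\frac12\Delta U$. This bound can fail even when $U$ is uniformly convex, for instance when $U'(x)=x+\frac12\sin x$. We ask which property is propagated, without loss, under \eqref{eq:profile} alone.

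The answer involves the \emph{comparison diffusion} on $\R$,
\begin{equation}\label{eq:Z}
\d Z_t=\beta(Z_t)\,\d t+\d W_t,\qquad \beta(z):=-z\,\kappa(2|z|),\quad\beta(0):=0 .
\end{equation}
We write $Z^z$ when $Z_0=z$, and $p_t(z,z')$ for its transition density, which is positive and continuous \cite[Section 4.11]{IM65}. Until its first zero, $2Z$ is the usual bound on the distance in the coupling by reflection \cite{LR86,CL89,Ebe16}. Here $Z$ is allowed to cross the origin.

Let $\Phi$ be the standard normal distribution function. The \emph{Gaussian mean} of $p,q\in[0,1]$ is
\[
\G(p,q):=\Phi\Big(\frac{\Phi^{-1}(p)+\Phi^{-1}(q)}2\Big)\quad\text{if }pq>0,\qquad \G(p,q):=0\quad\text{otherwise}.
\]
It is non-decreasing and lower semicontinuous, and $\G(p,q)\le\frac12$ if and only if $p+q\le1$.

\begin{definition}[Isoperimetric domination]
Let $\mu,\nu$ be probability measures on a Polish metric space, and let $S$ be a real random variable. We write $(\mu,\nu)\preceq S$ if
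\begin{equation}\label{eq:dom}
\G\big(\mu(A),\nu(B)\big)\le\P\big(S\ge\tfrac12\dist(A,B)\big)
\end{equation}
for all non-empty Borel sets with $\dist(A,B)>0$. We write $\mu\preceq S$ for $(\mu,\mu)\preceq S$.
\end{definition}

By inner regularity it suffices to test compact sets, and \eqref{eq:dom} then holds for all disjoint Borel sets. Domination passes to $1$-Lipschitz images, and in particular to marginals.

\begin{theorem}[Isoperimetric comparison]\label{thm:main}
Assume \eqref{eq:profile}.
\begin{itemize}
\item[(i)] If $Z_0$ has a symmetric law and $\mu_0\preceq Z_0$, then $\mu_t\preceq Z_t$ for every $t\ge0$.
\item[(ii)] For all $s\ge0$, $t>0$, $x,y\in\R^d$ and all disjoint Borel sets $A,B$,
\begin{equation}\label{eq:master}
\G\big(P_{s,s+t}(x,A),P_{s,s+t}(y,B)\big)\le\P\Big(Z_t^{|x-y|/2}\ge\tfrac12\dist(A,B)\Big).
\end{equation}
\end{itemize}
\end{theorem}

Call $\kappa$ \emph{attained} if $r\mapsto r\kappa(r)$ is convex with a non-positive limit at $0$. Examples are $\kappa(r)=\alpha-L/r$ with $L\geq0$, and the hyperbolic tangent profiles of \cite{Con24,CCE25}. For such $\kappa$, the drift $b=\beta$ on $\R$ satisfies \eqref{eq:profile}. It gives equality in \eqref{eq:master} for every $t$, every $x=-y\ge0$ and every $A=-B=[a,\infty)$ with $a>0$. So the right-hand side cannot be lowered for any value of its three arguments.

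\medskip
\textbf{2. Optimal constants out of equilibrium.}
Let $A^\rho$ be the open $\rho$-neighbourhood of $A$. A measure $\mu$ satisfies the Gaussian isoperimetric inequality with constant $K$ if
\begin{equation}\label{eq:iso}
\Phi^{-1}(\mu(A^\rho))\ge\Phi^{-1}(\mu(A))+\rho/K\qquad\text{for all Borel $A$ and all }\rho>0 .
\end{equation}
This implies the log-Sobolev inequality $\mathrm{Ent}_\mu(f^2)\le2K^2\int|\nabla f|^2\d\mu$ \cite{BaL96}. Set
\[
w(z):=\exp\Big[-\frac12\int_0^{2|z|}r\kappa(r)\,\d r\Big],\qquad K_\kappa:=\frac1{\sqrt{2\pi}}\int_\R w(z)\,\d z .
\]
The constant $K_\kappa$ is finite as soon as $\liminf_{r\to\infty}\kappa(r)>0$.

\begin{corollary}[Gaussian isoperimetry]\label{cor:iso}
Assume \eqref{eq:profile}. Then $P_{s,s+t}(x,\cdot)$ satisfies \eqref{eq:iso} with
\[
K=\frac1{\sqrt{2\pi}\,p_t(0,0)}\le K_\kappa .
\]
If $K_\kappa<\infty$, the following measures satisfy \eqref{eq:iso} with $K=K_\kappa$:
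\begin{itemize}
\item every invariant probability measure, when $b$ does not depend on time;
\item every $\mu_t$, $t\ge0$, when $\mu_0\propto e^{-2U_0}$ with $U_0\in\mathcal C^1$ and $\kappa_{U_0}\ge\kappa$.
\end{itemize}
If $\kappa$ is attained, all these constants are optimal.
\end{corollary}

For constant $\kappa$ this is the theorem of Bakry and Ledoux \cite{BaL96}. For Gibbs measures with non-convex potentials, one can use the explicit density, through Lipschitz transport maps \cite{FMS24,CCE25,Gwo26} or localisation \cite{Kla17}. Here the density is unknown. Poincar\'e and log-Sobolev inequalities for such measures were proved in \cite{Mon23,MRW24}, at high temperature or for perturbations of a reference dynamics.

\medskip
\textbf{3. A characterisation of the profile.}
Inequality \eqref{eq:master} retains all the information in \eqref{eq:profile}. Let $W_\infty$ be the $L^\infty$-Wasserstein distance, and let $\med$ denote the median.

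\begin{theorem}[Characterisation]\label{thm:equiv}
Let $b$ be a continuous drift whose diffusion does not explode, and let $\kappa$ be as above. The following are equivalent.
\begin{itemize}
\item[(a)] The bound \eqref{eq:profile} holds.
\item[(b)] Inequality \eqref{eq:master} holds for all $s,t,x,y,A,B$.
\item[(c)] $W_\infty(\delta_xP_{s,s+t},\delta_yP_{s,s+t})\le2\,\med\big(Z_t^{|x-y|/2}\big)$ for all $s,t,x,y$.
\end{itemize}
\end{theorem}

This extends the characterisation of constant curvature bounds in \cite{RS05} to weak profiles. Reflection coupling bounds $W_1$ by the mean of $2Z_t$, and (c) bounds $W_\infty$ by its median.

\medskip
\textbf{4. L\'evy--Gromov inequalities.}
Let now $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $\L_t=\frac12(\Delta+Y_t\cdot\nabla)$ for a smooth vector field $Y$. Consider the curvature-dimension condition
\begin{equation}\label{eq:CD}
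\Ric(e,e)-\langle\nabla_eY_t,e\rangle-\frac{\langle Y_t,e\rangle^2}{N-n}\ge N-1\qquad\text{for all unit vectors }e,
\end{equation}
where $N\in(n,\infty)$, or $N=n$ and $Y=0$. Let $w_N\propto\cos^{N-1}$ be the model probability density on $(-\frac\pi2,\frac\pi2)$. Its isoperimetric profile $I_N$ is defined by $I_N\big(\int_{-\pi/2}^aw_N\big)=w_N(a)$.

\begin{theorem}[L\'evy--Gromov without equilibrium]\label{thm:LG}
Assume \eqref{eq:CD}.
\begin{itemize}
\item[(i)] Inequality \eqref{eq:master} holds on $M$, with the Riemannian distance, whenever $\dist(x,y)<\pi$. The comparison diffusion is $\d Z_t=-\frac{N-1}2\tan(Z_t)\,\d t+\d W_t$.
\item[(ii)] Suppose that $Y$ does not depend on time, and let $\mu$ be the invariant probability measure. Then every Borel set $A$ has $\mu$-weighted perimeter at least $I_N(\mu(A))$.
\end{itemize}
\end{theorem}

For integer $N$, the process $Z$ is the latitude of Brownian motion on $\mathbb S^N$. Hence (i) is an equality on the sphere, at every time, for two opposite caps of equal size and two points symmetric about the equator. To our knowledge (i) is new even for $Y=0$. For gradient $Y$, part (ii) is the L\'evy--Gromov inequality \cite{Gro80,Bay03,Mil15}. For general $Y$, condition \eqref{eq:CD} concerns the dynamics and not the weighted manifold $(M,\mu)$. Part (ii) rests on a separate observation: the two curvature tensors have the same average over any isoperimetric boundary.

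\medskip
\textbf{The Gaussian mean.}
The mean $\G$ comes from the inequality of Ehrhard \cite{Ehr83}, proved for Borel sets by Borell \cite{Bor03}. For the standard Gaussian measure $\gamma_k$ on $\R^k$ and Borel sets with $C\supset\frac12(A+B)$, it states that
\begin{equation}\label{eq:Ehr}
\gamma_k(C)\ge\G(\gamma_k(A),\gamma_k(B)).
\end{equation}
The transform $\Phi^{-1}(P_tf)$ is central in \cite{BaL96,Bor03,BGL15}, and it plays here the part that the Hopf--Cole transform plays in \cite{CCE25}. We combine Borell's maximum principle for this transform with the two-point method of \cite{AN12,AC13}, which is the analytic form of reflection coupling. That combination alone gives no isoperimetric inequality. The new ingredient is Theorem \ref{thm:comp}, according to which bounds of the form \eqref{eq:dom} can be composed in the same way as couplings.

\medskip
\textbf{Outline of the article.}
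Section \ref{ssec:general} states the composition rule and the general comparison theorem. Section \ref{ssec:examples} gives examples, Section \ref{ssec:proofintro} proves the results above, and Section \ref{ssec:strategy} describes the argument carried out in Section \ref{sec:proofs}. Appendix \ref{app} contains a one-dimensional computation.

Several questions remain. We do not construct Lipschitz transport maps onto $\mu_t$, and we treat neither the conditional measures nor the kinetic equations mentioned in \cite{CCE25}. The constants in Corollary \ref{cor:iso} are attained by sets of measure $\frac12$. For non-constant $\kappa$ we do not identify the least perimeter at other volumes.

\section{Main results for Markov kernels and consequences}

\subsection{Composition and comparison}\label{ssec:general}

The first result involves no dynamics and no geometry. We write $S^+=\max(S,0)$.

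\begin{theorem}[Composition]\label{thm:comp}
Let $\mu,\nu$ be probability measures on a Polish metric space $E$, let $S$ be a real random variable, and let $\varepsilon\ge0$. Assume that
\[
\G(\mu(A),\nu(B))\le\P\big(S\ge\tfrac12\dist(A,B)\big)+\varepsilon\qquad\text{whenever }\dist(A,B)>0 .
\]
Let $m:[0,\infty)\to[0,1]$ be non-decreasing and right-continuous. If $f,g:E\to[0,1]$ are Borel and $\G(f(x),g(y))\le m(\frac12\dist(x,y))$ for all $x,y$, then
\[
\G\Big(\int f\,\d\mu,\int g\,\d\nu\Big)\le\E[m(S^+)]+\varepsilon .
\]
\end{theorem}

Taking $f=P(\cdot,A)$ and $g=P(\cdot,B)$ for a Markov kernel $P$ turns bounds for $(\mu,\nu)$ and for $P$ into a bound for $(\mu P,\nu P)$.

We apply this to $\L_t=\frac12\Delta+b_t\cdot\nabla$ on an $n$-dimensional manifold $M$. For a unit-speed minimising geodesic $\gamma:[0,r]\to M$, define
\[
\I_t(\gamma):=\big[\langle b_t,\dot\gamma\rangle\big]_0^r+\frac12\inf_j\int_0^r\big[(n-1)\,j'^2-j^2\,\Ric(\dot\gamma,\dot\gamma)\big],
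\]
where the infimum runs over smooth $j$ with $j(0)=j(r)=1$. This quantity bounds the drift of the distance under mirror coupling \cite{Ken86}. The choice $j\equiv1$ gives $\I_t(\gamma)\le-\int_0^r(\frac12\Ric-\nabla b_t)(\dot\gamma,\dot\gamma)$. The next assumption therefore only requires curvature bounds on average along geodesics.

\begin{assumption}\label{ass}
$\phantom{a}$
\begin{itemize}
\item $M$ is a closed connected Riemannian manifold or $\R^n$, and $b$ is smooth. If $M=\R^n$, then $\langle b_t(x)-b_t(y),x-y\rangle\le C_0|x-y|^2$ for some $C_0$.
\item For some $\ell\in(0,\infty]$ with $\mathrm{diam}\,M\le2\ell$, the function $\beta:(-\ell,\ell)\to\R$ is odd, locally integrable and continuous off $0$. The diffusion $\d Z_t=\beta(Z_t)\d t+\d W_t$ does not reach $\pm\ell$.
\item $\I_t(\gamma)\le2\beta(r/2)$ for all $t$ and all minimising geodesics of length $r\in(0,2\ell)$.
\end{itemize}
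\end{assumption}

\begin{theorem}[Comparison on manifolds]\label{thm:manifold}
Under Assumption \ref{ass}, the following hold.
\begin{itemize}
\item[(i)] If $Z_0\in(-\ell,\ell)$ has a symmetric law and $\mu_0\preceq Z_0$, then $\mu_t\preceq Z_t$.
\item[(ii)] If $z=\frac12\dist(x,y)<\ell$, then $(\delta_xP_{s,s+t},\delta_yP_{s,s+t})\preceq Z^z_t$.
\end{itemize}
\end{theorem}

Approximation arguments rely on the following fact.

\begin{lemma}[Stability]\label{lem:closed}
If $(\mu_k,\nu_k)\preceq S_k$ and $\mu_k,\nu_k,S_k$ converge weakly to $\mu,\nu,S$, then $(\mu,\nu)\preceq S$.
\end{lemma}

\begin{proof}
Let $0<\delta<a:=\frac12\dist(A,B)$. The open sets $A^\delta,B^\delta$ are at distance at least $2(a-\delta)$. The portmanteau theorem and the lower semicontinuity of $\G$ give
\[
\G(\mu(A),\nu(B))\le\liminf_k\G(\mu_k(A^\delta),\nu_k(B^\delta))\le\limsup_k\P(S_k\ge a-\delta)\le\P(S\ge a-\delta).
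\]
Now let $\delta\downarrow0$.
\end{proof}

\subsection{Examples and explicit profiles}\label{ssec:examples}

\textbf{Constant profiles.}
If $\kappa\equiv\alpha$, then $Z_t^z$ is Gaussian with mean $e^{-\alpha t}z$ and variance $\sigma_t^2=\int_0^te^{-2\alpha u}\d u$. Inequality \eqref{eq:master} becomes
\[
\Phi^{-1}(P_{0,t}(x,A))+\Phi^{-1}(P_{0,t}(y,B))\le\sigma_t^{-1}\big[e^{-\alpha t}|x-y|-\dist(A,B)\big].
\]
This combines the isoperimetric inequality of \cite{BaL96} and the Harnack inequality of \cite{BGL15}.

\medskip
\textbf{Attained profiles.}
If $\kappa$ is attained, then $\beta$ is concave on $[0,\infty)$. For $b=\beta$, condition \eqref{eq:profile} reads $\beta(x)-\beta(y)\le2\beta(\frac{x-y}2)$ for $x>y$. When $y\le0\le x$, this is midpoint concavity. When $0\le y<x$, concavity and $\beta(0)=0$ give $\beta(x)-\beta(y)\le\beta(x-y)\le2\beta(\frac{x-y}2)$. The remaining case is symmetric. Since $\G(p,p)=p$, the equality claimed after Theorem \ref{thm:main} follows.

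\medskip
\textbf{Bounded perturbations.}
Suppose that $b$ is the sum of a field with constant profile $\alpha>0$ and a Borel field bounded by $L/2$. Then \eqref{eq:profile} holds with $\kappa(r)=\alpha-L/r$, and
\[
\beta(z)=-\alpha z+\tfrac L2\,\mathrm{sign}(z),\qquad K_\kappa=\sqrt{2/\alpha}\;e^{L^2/(4\alpha)}\,\Phi\big(L/\sqrt{2\alpha}\big).
\]
The drift $-\alpha x+\frac L2\mathrm{sign}(x_1)e_1$ is extremal in every dimension.

\medskip
\textbf{Complementary sets.}
With $B=A^c$ and $\theta:=2\Phi^{-1}\big(\P(Z_t^{|x-y|/2}\ge0)\big)$, inequality \eqref{eq:master} gives
\[
P_{0,t}(x,A)\le\Phi\big(\Phi^{-1}(P_{0,t}(y,A))+\theta\big).
\]
Reflection coupling shows that the two laws are at least as close in total variation as $\mathcal N(0,1)$ and $\mathcal N(\theta,1)$. The inequality above says that, with the same $\theta$, they are at least as hard to distinguish by tests of every level. This is Gaussian differential privacy in the sense of \cite{DRS22}.

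\medskip
\textbf{Long times.}
Let $C_\kappa(t):=\liminf_{z\downarrow0}z^{-1}\med(Z_t^z)$. Subdividing a segment in Theorem \ref{thm:equiv}(c) gives
\[
W_\infty(\delta_xP_{0,t},\delta_yP_{0,t})\le C_\kappa(t)|x-y|.
\]
For attained profiles this is the best constant at each time, since on $\R$ the distance $W_\infty$ dominates the difference of medians. If $\liminf_{r\to\infty}\kappa(r)>0$, then Appendix \ref{app} shows that
\begin{equation}\label{eq:rate}
C_\kappa(t)\le\pi K_\kappa^2\,\lambda e^{-\lambda t},\qquad t\ge1/\lambda,
\end{equation}
where $\lambda>0$ is the bottom of the spectrum of $Z$ killed at $0$. For earlier work on contraction beyond $W_1$, see \cite{Mon23,Mon26,LW25}.

\subsection{Proof of the results in Section \ref{sec:intro}}\label{ssec:proofintro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\R^d$, the last condition of Assumption \ref{ass} with $\beta$ as in \eqref{eq:Z} is exactly \eqref{eq:profile}. So Theorem \ref{thm:manifold} applies, with $\ell=\infty$, if $b$ is smooth and one-sided Lipschitz.

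In general, convolve $b$ in space with a smooth, compactly supported, radially non-increasing mollifier $\eta_\varepsilon$. This preserves \eqref{eq:profile}. Let $e$ be a unit vector, and let $\bar y$ be the reflection of $y$ in $e^\perp$. Then
\[
\langle\partial_e(b_t*\eta_\varepsilon)(x),e\rangle=\int_{y\cdot e<0}\langle b_t(x-y)-b_t(x-\bar y),e\rangle\,\partial_e\eta_\varepsilon(y)\,\d y\le2\int|\beta(y\cdot e)|\,|\partial_e\eta_\varepsilon(y)|\,\d y .
\]
The last integral is finite and independent of $(t,x,e)$. Mollifying also in time, with $b_t:=b_0$ for $t<0$, we obtain a drift $b^\varepsilon$ that satisfies Assumption \ref{ass}.

The drifts $b^\varepsilon$ converge to $b$ almost everywhere and are locally bounded uniformly in $\varepsilon$. Let $\tau_R$ be the exit time from the ball of radius $R$. By Girsanov's theorem, the relative entropy of the stopped law of $X$ with respect to that of $X^\varepsilon$ is $\frac12\E\int_0^{t\wedge\tau_R}|b_u-b_u^\varepsilon|^2(X_u)\,\d u$. This tends to $0$, because $X_u$ has a density for $u>0$. As $X$ does not explode, the time marginals converge in total variation. Lemma \ref{lem:closed} concludes.
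\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Suppose that $\mu\preceq S$, where $S$ has an even continuous density $p$. Taking $B=(A^\rho)^c$ in \eqref{eq:dom} gives
\[
\Phi^{-1}(\mu(A^\rho))\ge\Phi^{-1}(\mu(A))+2\Phi^{-1}\big(\P(S<\rho/2)\big).
\]
The last term is $\sqrt{2\pi}\,p(0)\rho+o(\rho)$ and does not depend on $A$. Apply this $k$ times with $\rho/k$ in place of $\rho$, and let $k\to\infty$. We obtain \eqref{eq:iso} with $1/K=\sqrt{2\pi}\,p(0)$.

Theorem \ref{thm:main} with $x=y$ now gives the first constant. The kernel $p_t(z,z')/w(z')$ is symmetric and $w(0)=1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:diag}
p_t(0,0)=\int_\R\frac{p_{t/2}(0,z)^2}{w(z)}\,\d z\ge\Big(\int_\R w\Big)^{-1}.
\end{equation}
If $K_\kappa<\infty$, let $Z_\infty$ have the invariant density $w/\int w$. Suppose that $b$ is autonomous with invariant probability $\mu$. Its transition probabilities are mutually equivalent, so $P_{0,t}(x,\cdot)\to\mu$ by Doob's theorem. Likewise $Z_t^0\to Z_\infty$ in law. Lemma \ref{lem:closed} gives $\mu\preceq Z_\infty$. Applied to the drift $-\nabla U_0$, this shows that $\mu_0\preceq Z_\infty$, and Theorem \ref{thm:main}(i) then gives $\mu_t\preceq Z_\infty$.

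For optimality, take $b=\beta$, started from $0$ or from its invariant law. Then take $A=(-\infty,0]$ and let $\rho\downarrow0$. If $\beta$ jumps at $0$, mollify it to get a $\mathcal C^1$ potential $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Theorem \ref{thm:main} shows that (a) implies (b).

Assume (b), and set $a:=\med(Z_t^{|x-y|/2})\ge0$. Given a closed set $A$, let $B:=\{\dist(\cdot,A)>2a\}$. The right-hand side of \eqref{eq:master} is at most $\frac12$, so $P_{s,s+t}(x,A)\le P_{s,s+t}(y,B^c)$. By Strassen's theorem \cite{Str65}, the two laws have a coupling supported on pairs at distance at most $2a$. This is (c).

Assume (c), and write $x-y=re$ with $r>0$ and $|e|=1$. Fix $\varepsilon>0$ and start $X$ from $x$ at time $s$. The probability of leaving a fixed ball around $x$ within time $t$ is $o(t)$. Hence, outside an event of probability $o(t)$,
\[
|X_{s+t}-x-t\,b_s(x)-(B_{s+t}-B_s)|\le\varepsilon t .
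\]
Since $\Phi(\varepsilon\sqrt t)-\frac12\gg t$, every median of $\langle X_{s+t},e\rangle$ is within $2\varepsilon t$ of $\langle x+t\,b_s(x),e\rangle$ for small $t$. The same argument applies from $y$, and it also gives $\med(Z_t^{r/2})=\frac r2+t\beta(\frac r2)+o(t)$. As $W_\infty$ dominates the difference of the medians of the projections on $e$,
\[
r+t\langle b_s(x)-b_s(y),e\rangle\le r-t\,r\kappa(r)+o(t).
\]
This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}(i)]
We use a classical computation, see \cite{Kuw13}. Along a minimising geodesic of length $r$, let $y:=\langle Y_t,\dot\gamma\rangle$. From $2jj'y\le(N-n)j'^2+j^2y^2/(N-n)$ and \eqref{eq:CD},
\[
\big[j^2y\big]_0^r+\int_0^r\big[(n-1)j'^2-j^2\Ric(\dot\gamma,\dot\gamma)\big]\le(N-1)\int_0^r(j'^2-j^2).
\]
For $j(u)=\sin(\pi u/r)$, the left-hand side is non-negative by minimality, so $r\le\pi$. For $r<\pi$ and $j(u)=\cos(u-\frac r2)/\cos\frac r2$, the right-hand side equals $-2(N-1)\tan\frac r2$. Thus $\I_t(\gamma)\le2\beta(r/2)$ with $b=Y/2$ and $\beta=-\frac{N-1}2\tan$. Since $N\ge2$, the scale function $\int\cos^{1-N}$ diverges at $\pm\frac\pi2$, so $Z$ does not reach these points. Theorem \ref{thm:manifold} applies with $\ell=\frac\pi2$.
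\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}(ii)]
The case $N=n$ is \cite{Gro80}, so let $N>n\ge2$. We follow the second variation method of \cite{BP86,Bay03}; only Step 2 is new. The invariant measure is $\mu=e^\psi\,\mathrm{vol}$ with $\psi$ smooth. Invariance means that the field $J:=Y-\nabla\psi$ satisfies
\begin{equation}\label{eq:J}
\mathrm{div}J+\langle\nabla\psi,J\rangle=0 .
\end{equation}
Let $I(v)$ be the least weighted perimeter of a set of measure $v$, and let $\theta:=N/(N-1)<2$. The function $I$ is lower semicontinuous, and positive on $(0,1)$. If the claim fails, then $I^\theta-I_N^\theta$ has a negative minimum at some $v_0\in(0,1)$.

\medskip
\emph{\textbf{Step 1.} Variations of a minimiser.}
We recall standard facts from \cite{Mor03,MR02,Bay03}. There is a minimiser $A$ of measure $v_0$. Outside a closed set of dimension at most $n-8$, its boundary is a smooth hypersurface $\Sigma$. Let $\nu$ be its outer normal, $\mathrm{II}$ its second fundamental form, $H=\mathrm{tr}\,\mathrm{II}$, and $\sigma$ its weighted area measure. Then $H+\langle\nabla\psi,\nu\rangle$ is a constant $H_0$. There are cut-off functions $\varphi_k\in\mathcal C_c^\infty(\Sigma,[0,1])$ with $\varphi_k\to1$ pointwise and $\int|\nabla\varphi_k|^2\d\sigma\to0$.

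Deform $A$ with normal velocity $\varphi_k$, and express its perimeter as a function $I_k$ of its measure. Then $I_k\ge I$ near $v_0$, with $I_k(v_0)=I(v_0)$, $I_k'(v_0)=H_0$ and
\[
I_k''(v_0)=\Big(\int\varphi_k\,\d\sigma\Big)^{-2}\int\Big[|\nabla\varphi_k|^2-\big(|\mathrm{II}|^2+(\Ric-\nabla^2\psi)(\nu,\nu)\big)\varphi_k^2\Big]\d\sigma .
\]
Let $\bar\sigma:=\sigma/I(v_0)$, a probability measure. Since $|\mathrm{II}|^2\ge H^2/(n-1)$ and $H$ is bounded,
\begin{equation}\label{eq:second}
\limsup_kI(v_0)I_k''(v_0)\le-\int\Big[\frac{H^2}{n-1}+(\Ric-\nabla^2\psi)(\nu,\nu)\Big]\d\bar\sigma .
\end{equation}

\emph{\textbf{Step 2.} The current averages out.}
By \eqref{eq:J}, the flow of $J$ preserves $\mu$. The first variation of the perimeter of $A$ along this flow therefore vanishes:
\[
0=\int\big[\mathrm{div}J-\langle\nabla_\nu J,\nu\rangle+\langle\nabla\psi,J\rangle\big]\d\sigma=-\int\langle\nabla_\nu J,\nu\rangle\,\d\sigma .
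\]
So $\nabla^2\psi(\nu,\nu)$ may be replaced by $\langle\nabla_\nu Y,\nu\rangle$ in \eqref{eq:second}. The divergence theorem and \eqref{eq:J} also give $\int\langle J,\nu\rangle\,\d\sigma=0$, that is, $\int(H+\langle Y,\nu\rangle)\,\d\bar\sigma=H_0$. By \eqref{eq:CD} and the inequalities of Cauchy--Schwarz and Jensen,
\[
\limsup_kI(v_0)I_k''(v_0)\le-(N-1)-\int\Big[\frac{H^2}{n-1}+\frac{\langle Y,\nu\rangle^2}{N-n}\Big]\d\bar\sigma\le-(N-1)-\frac{H_0^2}{N-1}.
\]

\emph{\textbf{Step 3.} Comparison.}
The last bound means that $\limsup_k(I_k^\theta)''(v_0)\le-NI(v_0)^{\theta-2}$. The model profile satisfies $(I_N^\theta)''=-NI_N^{\theta-2}$. Each $I_k^\theta-I_N^\theta$ has a local minimum at $v_0$, so $I(v_0)^{\theta-2}\le I_N(v_0)^{\theta-2}$. As $\theta<2$, this contradicts $I(v_0)<I_N(v_0)$.
\end{proof}

\subsection{Coupling interpretation and proof strategy}\label{ssec:strategy}

If $\partial_\tau F=\L F$ with $0<F<1$, then $u=\Phi^{-1}(F)$ solves
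\begin{equation}\label{eq:u}
\partial_\tau u=\L u-\tfrac12u|\nabla u|^2 .
\end{equation}
Suppose that a sum $u(x)+v(y)$ of two solutions touches a function of $\dist(x,y)$. The two gradients then have the same length, so the non-linear terms combine into a function of $u+v$. Away from the diagonal, the usual computation for reflection coupling therefore goes through.

The difficulty is the diagonal, where the coupled particles meet. The maximum principle can only stop $Z$ there or reflect it. For sets at distance $2a$, reflection gives the bound $\P(|Z_t|\ge a)$ in place of $\P(Z_t\ge a)$. When $x=y$ this loses a factor two, and with it all isoperimetric information.

For fixed $a>0$, however, the loss $\P(Z_t\le-a)$ is exponentially small as $t\downarrow0$. We thus use the reflected bound only on short intervals, and append these intervals one at a time by Theorem \ref{thm:comp}. The errors sum to $o(1)$ for sets at a macroscopic distance. Sets that nearly touch are handled by the stopped bound, which is exact at $a=0$.

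\section{Proof of the results on Markov kernels}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $f^*,g^*:\R\to[0,1]$ be non-decreasing functions whose laws under $\gamma_1$ are those of $f$ under $\mu$ and of $g$ under $\nu$. For $z\ge0$ and $\xi\in\R$, set
\[
q(z):=\min\{1,\P(S^+\ge z)+\varepsilon\},\qquad T(\xi):=\sup\{z\ge0:q(z)\ge\Phi(-\xi)\}\in[0,\infty].
\]
The function $q$ is non-increasing and left-continuous with $q(0)=1$, so $\gamma_1(T\ge z)=q(z)$. With $m(\infty):=\sup m$, we get
\begin{equation}\label{eq:mT}
\int m\circ T\,\d\gamma_1=m(0)+\int_{(0,\infty)}q\,\d m\le\E[m(S^+)]+\varepsilon .
\end{equation}

Fix $\xi,\eta\in\R$. The sets $A:=\{f\ge f^*(\xi)\}$ and $B:=\{g\ge g^*(\eta)\}$ satisfy $\mu(A)\ge\Phi(-\xi)$ and $\nu(B)\ge\Phi(-\eta)$. Hence
\[
\Phi\big(-\tfrac{\xi+\eta}2\big)\le\G(\mu(A),\nu(B))\le q\big(\tfrac12\dist(A,B)\big),
\]
where the second inequality is trivial if the distance is zero. Thus $\frac12\dist(A,B)\le T(\frac{\xi+\eta}2)$. Choose $x\in A$ and $y\in B$ that almost realise $\dist(A,B)$. The hypothesis on $f,g$ and the right-continuity of $m$ give
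\[
\G(f^*(\xi),g^*(\eta))\le m\circ T\big(\tfrac{\xi+\eta}2\big).
\]
For a function $\phi:\R\to[0,1]$, let $E_\phi:=\{(\xi,\zeta)\in\R^2:\Phi(\zeta)\le\phi(\xi)\}$, so that $\gamma_2(E_\phi)=\int\phi\,\d\gamma_1$. We have shown that $\frac12(E_{f^*}+E_{g^*})\subset E_{m\circ T}$. Ehrhard's inequality \eqref{eq:Ehr} and \eqref{eq:mT} conclude the proof.
\end{proof}

From now on we work on a bounded time interval. We call $\beta$ \emph{regular} if it is smooth, odd and globally Lipschitz on $\R$, and if $\I_t(\gamma)\le2\beta(r/2)$ for all minimising geodesics. Then $Z^z_t$ is pathwise continuous and non-decreasing in $z$, and its law has no atoms for $t>0$. Moreover $|Z^z_t|$ is stochastically non-decreasing in $z\ge0$, since two copies of the continuous Markov process $|Z|$ can be merged when they meet.

\begin{proposition}[Stopped and reflected bounds]\label{pro:two}
Assume the first item of Assumption \ref{ass}, and let $\beta$ be regular. If $a:=\frac12\dist(A,B)>0$, $z\ge\frac12\dist(x,y)$ and $s<t$, then
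\[
\G\big(P_{s,t}(x,A),P_{s,t}(y,B)\big)\le\min\big\{\P(Z^z_{t-s}\ge0),\ \P(|Z^z_{t-s}|\ge a)\big\}.
\]
\end{proposition}

\begin{proof}
\emph{\textbf{Step 1.} Smooth data.}
Fix $\eta\in(0,\frac12)$ and $\delta\in(0,\frac a2)$. Let $f,g:M\to[0,1-\eta]$ be continuous, equal to $1-\eta$ on $A$ and $B$ respectively, and zero outside $A^\delta$ and $B^\delta$. Then $f+g\le1$. We use two choices of a smooth function $m_0:\R\to[\eta,1-\eta]$ with $m_0=1-\eta$ on $[a-\delta,\infty)$:
\begin{itemize}
\item[(S)] $m_0$ is non-decreasing and $m_0(z)+m_0(-z)=1$;
\item[(R)] $m_0$ is even, non-decreasing on $[0,\infty)$, and equal to $\eta$ on $[0,a-2\delta]$.
\end{itemize}
The function $m(\tau,z):=\E[m_0(Z^z_\tau)]$ solves $\partial_\tau m=\frac12m''+\beta m'$. It is non-decreasing in $z\ge0$, and $m'$ is bounded for $\tau\le t-s$. We claim that, for these $\tau$,
\begin{equation}\label{eq:claim}
\G\big(P_{t-\tau,t}f(x),P_{t-\tau,t}g(y)\big)\le m\big(\tau,\tfrac12\dist(x,y)\big).
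\end{equation}
This holds at $\tau=0$, because $f(x)g(y)>0$ forces $\frac12\dist(x,y)\ge a-\delta$.

In case (R), $m(\tau,z)\le\eta+\P(|Z^z_\tau|\ge a-2\delta)$. In case (S), $m(\tau,z)\le\P(Z^z_\tau\ge0)$ for $z\ge0$. Indeed, by symmetry and the strong Markov property, the paths that hit $0$ contribute equally to both sides, and the other paths end in $(0,\infty)$. Letting $\eta,\delta\downarrow0$, we see that \eqref{eq:claim} implies the proposition.

\medskip
\emph{\textbf{Step 2.} Penalisation.}
Set $u:=\Phi^{-1}(P_{t-\tau,t}f)$, $v:=\Phi^{-1}(P_{t-\tau,t}g)$, $h:=\Phi^{-1}(m)$ and
\[
D(\tau,x,y):=u(\tau,x)+v(\tau,y)-2h\big(\tau,\tfrac12\dist(x,y)\big).
\]
Let $R:=\Phi^{-1}(1-\eta)$. We have $u,v\le R$ and $|h|\le R$, and $h'$ is bounded. Thus $D^+$ is bounded and continuous, and $|u|,|v|\le3R$ on $\{D>0\}$. On this set $u$ and $v$ are smooth and solve \eqref{eq:u} with $\L=\L_{t-\tau}$, while
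\begin{equation}\label{eq:h}
2\partial_\tau h=h''+2\beta h'-hh'^2 .
\end{equation}
Let $\chi\equiv1$ if $M$ is closed, and $\chi=(1+|x|^2)^{1/2}$ on $\R^n$. Then $\chi\ge1$, $|\nabla\chi|\le1$ and $\L\chi\le C\chi$. Here and below, $C$ may depend on all the data, but not on the parameters $\Lambda$ and $\varepsilon$ that we now introduce.

Suppose that $D$ is positive somewhere. Fix $\Lambda>0$ and set $\varepsilon_\tau:=\varepsilon e^{\Lambda\tau}$. For small $\varepsilon>0$ we have $\varepsilon_\tau\le1$, and $D-\varepsilon_\tau[\chi(x)+\chi(y)]$ attains a positive maximum at a point $(\tau,x,y)$ with $\tau>0$. There,
\[
\partial_\tau D\ge\Lambda\varepsilon_\tau[\chi(x)+\chi(y)] .
\]
We obtain a contradiction for large $\Lambda$ once we show that, at the same point,
\begin{equation}\label{eq:goal}
\partial_\tau D\le C\varepsilon_\tau[\chi(x)+\chi(y)] .
\end{equation}
Write $\tilde u:=u-\varepsilon_\tau\chi$ and $\tilde v:=v-\varepsilon_\tau\chi$.

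\medskip
\emph{\textbf{Step 3.} The case $x\ne y$.}
Let $\gamma:[0,r]\to M$ be a minimising geodesic from $y$ to $x$. Since $h$ is non-decreasing on $[0,\infty)$, the curve $\gamma$ maximises
\[
c\longmapsto\tilde u(c(r))+\tilde v(c(0))-2h\big(\tau,\tfrac12\mathrm{length}(c)\big)
\]
among all smooth curves. This formulation avoids the cut locus. Below, $h$ and its derivatives are evaluated at $(\tau,r/2)$. The first variation gives
\[
\nabla\tilde u(x)=h'\dot\gamma(r),\qquad\nabla\tilde v(y)=-h'\dot\gamma(0).
\]
Lengthening or shortening $\gamma$ by the same amount at both ends gives
\[
\nabla^2\tilde u(\dot\gamma,\dot\gamma)+\nabla^2\tilde v(\dot\gamma,\dot\gamma)\le2h'' .
\]
Let $e_1,\dots,e_{n-1}$ be a parallel orthonormal frame normal to $\gamma$, and let $j(0)=j(r)=1$. The second variation along $\exp_\gamma(\varsigma je_i)$, at $\varsigma=0$, gives
\[
\nabla^2\tilde u(e_i,e_i)+\nabla^2\tilde v(e_i,e_i)\le h'\int_0^r\big[j'^2-j^2\sec(e_i,\dot\gamma)\big],
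\]
where $\sec$ is the sectional curvature. We sum these inequalities, optimise over $j$ and add the drift terms. As $h'\ge0$,
\[
\L\tilde u(x)+\L\tilde v(y)\le h''+h'\,\I_{t-\tau}(\gamma)\le h''+2\beta h' .
\]
Moreover, $|\nabla u|^2$ and $|\nabla v|^2$ differ from $h'^2$ by at most $C\varepsilon_\tau$. Equations \eqref{eq:u} and \eqref{eq:h} now yield
\[
\partial_\tau D\le-\tfrac12Dh'^2+C\varepsilon_\tau[\chi(x)+\chi(y)] .
\]
Since $D>0$, this proves \eqref{eq:goal}.

\medskip
\emph{\textbf{Step 4.} The case $x=y$.}
In case (S), $h(\tau,0)=0$, and $f+g\le1$ gives $u+v\le0$ on the diagonal. Hence $D\le0$ there, and this case does not occur.

In case (R), $h'(\tau,0)=0$ and $h''(\tau,0)\ge0$, so $\partial_\tau h(\tau,0)\ge0$ by \eqref{eq:h}. Also $h(\tau,\frac12\dist)=h(\tau,0)+O(\dist^2)$, so maximality gives $\nabla\tilde u(x)=\nabla\tilde v(x)=0$. Finally $\tilde u+\tilde v$ has a maximum at $x$, so $\L(\tilde u+\tilde v)(x)\le0$. By \eqref{eq:u}, $\partial_\tau D\le2\varepsilon_\tau\L\chi(x)+3R\varepsilon_\tau^2$, which gives \eqref{eq:goal}.
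\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
We may take $s=0$. Fix $t>0$. In Steps 1 and 2 we assume that $\beta$ is regular.

\medskip
\emph{\textbf{Step 1.} A common setting.}
In case (i), set $\nu_0=\mu_0$. On the event $\{Z_0=0\}$, replace $Z_0$ by a small constant with an independent uniform sign. In case (ii), set $(\mu_0,\nu_0)=(\delta_x,\delta_y)$, and take $Z_0$ to be a constant slightly larger than $\frac12\dist(x,y)$. By Lemma \ref{lem:closed}, it suffices to treat these modified initial conditions. Let $\nu_u:=\nu_0P_{0,u}$. In both cases $(\mu_0,\nu_0)\preceq Z_0$, $\P(Z_0=0)=0$, and
\begin{equation}\label{eq:boundary}
\G(\mu_u(A),\nu_u(B))\le\P(Z_u\ge0)\qquad\text{if }u>0\text{ and }\dist(A,B)>0 .
\end{equation}
In case (i) this holds because the left-hand side is at most $\frac12$. In case (ii) it is the first bound of Proposition \ref{pro:two}. Furthermore,
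\[
\omega(\delta):=\sup_{u\le t}\P(|Z_u|\le\delta)\longrightarrow0\qquad\text{as }\delta\downarrow0 .
\]
Indeed, the continuous functions $u\mapsto\E[(2-|Z_u|/\delta)^+]$ decrease to $0$ on $[0,t]$, and Dini's theorem applies.

\medskip
\emph{\textbf{Step 2.} Iteration.}
Fix $\delta>0$ and an integer $k_0\ge1$, and set $\tau:=t/k_0$ and $p:=\P(Z^0_\tau\ge\delta)$. For $0\le k\le k_0$, let $\varepsilon_k\ge0$ be the least number such that
\[
\G(\mu_{k\tau}(A),\nu_{k\tau}(B))\le\P\big(Z_{k\tau}\ge\tfrac12\dist(A,B)\big)+\varepsilon_k\qquad\text{whenever }\dist(A,B)>0 .
\]
Then $\varepsilon_0=0$. We claim that
\begin{equation}\label{eq:rec}
\varepsilon_{k+1}\le\max\{\omega(\delta),\ \varepsilon_k+2p\}.
\end{equation}
Let $a:=\frac12\dist(A,B)>0$. If $a<\delta$, then \eqref{eq:boundary} gives
\[
\G(\mu_{(k+1)\tau}(A),\nu_{(k+1)\tau}(B))\le\P(Z_{(k+1)\tau}\ge a)+\omega(\delta).
\]
If $a\ge\delta$, set
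\[
f:=P_{k\tau,(k+1)\tau}(\cdot,A),\qquad g:=P_{k\tau,(k+1)\tau}(\cdot,B),\qquad m(z):=\P(|Z_\tau^z|\ge a).
\]
The function $m$ is continuous and non-decreasing on $[0,\infty)$. By the second bound of Proposition \ref{pro:two}, Theorem \ref{thm:comp} applies and gives
\[
\G(\mu_{(k+1)\tau}(A),\nu_{(k+1)\tau}(B))\le\E[m(Z_{k\tau}^+)]+\varepsilon_k .
\]
For $z\ge0$, monotonicity and symmetry give $\P(Z^z_\tau\le-a)\le p$. For $z<0$, we have $m(z^+)=m(0)\le2p$. Thus $m(z^+)\le\P(Z^z_\tau\ge a)+2p$ for every real $z$. By the Markov property,
\[
\E[m(Z_{k\tau}^+)]\le\P(Z_{(k+1)\tau}\ge a)+2p .
\]
This proves \eqref{eq:rec}, and hence $\varepsilon_{k_0}\le\omega(\delta)+2k_0p$.

By Gr\"onwall's lemma, $|Z^0_\tau|\le e^{\mathrm{Lip}(\beta)\tau}\sup_{u\le\tau}|W_u|$. Therefore $k_0p\to0$ as $k_0\to\infty$. The number $\varepsilon_{k_0}$ is the error at time $t$, so it depends on neither $k_0$ nor $\delta$. Letting $k_0\to\infty$ and then $\delta\downarrow0$ shows that it vanishes. Hence $(\mu_t,\nu_t)\preceq Z_t$.

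\medskip
\emph{\textbf{Step 3.} General $\beta$.}
On the time interval $[0,t]$ we also have $\I_u(\gamma)\le C_0r$ for some $C_0$, as the choice $j\equiv1$ shows. Choose smooth functions $\tilde\beta_k$ on $(0,\ell)$ with $\beta\le\tilde\beta_k\le\beta+1/k$. Choose $\vartheta_k\in\mathcal C_c^\infty((0,\ell),[0,1])$ with $\vartheta_k\to1$ pointwise. Let $\beta_k$ be the odd function given for $z>0$ by
\[
\beta_k(z):=\vartheta_k(z)\tilde\beta_k(z)+(1-\vartheta_k(z))\,C_0z .
\]
It is a convex combination of two valid upper bounds, so it is regular. Moreover $\beta_k\to\beta$ in $L^1_{\mathrm{loc}}(-\ell,\ell)$.

Let $\mathfrak s(z):=\int_0^z\exp(-2\int_0^y\beta)\,\d y$ be the scale function. The diffusion $Z$ can be realised as $\mathfrak s^{-1}(W')$ run with the inverse of the clock $\int_0^\cdot(\mathfrak s'\circ\mathfrak s^{-1})(W'_u)^{-2}\d u$, where $W'$ is a Brownian motion started from $\mathfrak s(Z_0)$ \cite[Section 5.5]{KS91}. The scale functions of the $\beta_k$ converge to $\mathfrak s$ in $\mathcal C^1_{\mathrm{loc}}(-\ell,\ell)$. On bounded time intervals, each path of $Z$ stays in a compact subset of $(-\ell,\ell)$. The corresponding diffusions therefore converge almost surely to $Z$ in this realisation. Lemma \ref{lem:closed} concludes the proof.
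\end{proof}

\appendix

\section{Computation of the long-time constant}\label{app}

We prove \eqref{eq:rate}. Let $\mathsf H$ be the non-negative self-adjoint operator $-\frac12\partial^2-\beta\partial$ on $L^2((0,\infty),w)$, with a Dirichlet condition at $0$. Since $\beta(z)\le-cz$ for large $z$ and some $c>0$, the weighted Hardy inequality shows that the bottom $\lambda$ of its spectrum is positive. Its Green kernel is $2\,\mathfrak s(z\wedge y)\,w(y)\,\d y$, where $\mathfrak s(z)=\int_0^zw^{-1}$.

Let $q_t(z):=e^{-t\mathsf H}1(z)$ be the probability that $Z^z$ has not hit $0$ by time $t$. Then $\mathsf Hq_t=-\partial_tq_t\ge0$. Writing $q_t=\mathsf H^{-1}\mathsf Hq_t$ and using the spectral theorem, we get for $t\ge1/\lambda$
\[
q_t(z)\le2\,\mathfrak s(z)\,\langle1,\mathsf He^{-t\mathsf H}1\rangle_{L^2(w)}\le\mathfrak s(z)\,\lambda e^{-\lambda t}\int_\R w .
\]
By symmetry $\P(Z_t^z\ge0)=\frac12+\frac12q_t(z)$, so that $\int_0^{\med(Z_t^z)}p_t(z,y)\,\d y=\frac12q_t(z)$. Now let $z\downarrow0$. The continuity of $p_t$, the relation $\mathfrak s(z)\sim z$ and \eqref{eq:diag} give
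\[
C_\kappa(t)\le\frac{\lambda e^{-\lambda t}\int_\R w}{2p_t(0,0)}\le\frac12\Big(\int_\R w\Big)^2\lambda e^{-\lambda t}=\pi K_\kappa^2\,\lambda e^{-\lambda t}.
\]

\end{document}
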